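\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Pc}{\mathbb P_{cf}}
\newcommand{\Pd}{\mathbb P_{df}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\jj}{\langle j\rangle}

\begin{document}
\title[Sharp threshold for compressible Navier--Stokes equations]{The sharp stability threshold for compressible Navier--Stokes equations with small viscosity}
\author{Claude}
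\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Navier--Stokes system in $\R^3$ near a constant state, with viscosities $\mu$ and $\nu=\lambda+2\mu$ in $(0,1]$. We prove global existence, with bounds uniform in the viscosities, when the initial perturbation is small compared with
\[
\min\big\{1/\ln(e/\nu),\ \sqrt{\mu/\nu}\big\}
\]
and its divergence-free part is small compared with $\mu$. In the same norm, Cai, Lai, Zhang and Zhou required the size $\varepsilon^{1/2}/\ln\varepsilon^{-1}$, where $\varepsilon=\min\{\mu,\nu\}$. Our result removes their logarithmic loss for all viscosities, and lowers the index from $\frac12+$ to $0+$ when $\mu$ and $\nu$ are comparable. We also show that, up to a constant factor, the uniform bounds fail above our threshold for every $\mu$ and $\nu$. The proof combines a local energy estimate at top order with a normal form for the vorticity.
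\end{abstract}
\maketitle

\section{Introduction}

This paper concerns small perturbations of the state $(\rho,u)=(1,0)$ for the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)=\mu\Delta u+(\lambda+\mu)\nabla\dv u,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{aligned}\right.
\end{equation}
in $(0,\infty)\times\R^3$, where $p(\rho)=\rho^\gamma/\gamma$ and $\gamma>1$. Let $u_{cf}=\Pc u=\nabla\Delta^{-1}\dv u$ and $u_{df}=\Pd u=u-u_{cf}$. With $\nu=\lambda+2\mu$, the viscous term equals $\nu\Delta u_{cf}+\mu\Delta u_{df}$. Thus $\nu$ damps sound and $\mu$ damps vorticity. Throughout,
\[
0<\mu,\nu\le1,\qquad \varepsilon=\min\{\mu,\nu\},\qquad L=\ln(e/\nu).
\]

Global solutions near equilibrium were first constructed by Matsumura and Nishida \cite{MN}. The underlying dissipative structure was identified by Shizuta and Kawashima \cite{SK}, and Danchin \cite{Dan} treated data of critical regularity. These arguments absorb the nonlinearity into the dissipation, and so require data of size $O(\varepsilon)$. Following \cite{CLZZ}, we say that a result which allows data of size $\varepsilon^\theta$ has \emph{index} $\theta$.

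We measure the data with translations and rotations. Let $\Omega=x\times\nabla$, and let $\tilde\Omega_i$ be the Lie derivative along $e_i\times x$. Thus $\tilde\Omega_if=\Omega_if$ for scalars and $\tilde\Omega_iu=\Omega_iu-e_i\times u$ for vectors. For a pair of multi-indices $k=(\alpha,\beta)$ put $\Gamma^k=\partial^\alpha\tilde\Omega^\beta$, $|k|=|\alpha|+|\beta|$ and $\rot k=|\beta|$. Define
\[
\|f\|_{X^K_m}^2=\sum_{|k|\le K,\ \rot k\le m}\|\Gamma^kf\|_{L^2}^2,\qquad X^K=X^K_4 .
\]
We write $X^K_m(E)$ when the integrals are restricted to a set $E$, and $B_R=\{|x|<R\}$.

The closest earlier work is that of Cai, Lai, Zhang and Zhou \cite{CLZZ}. They obtained global solutions for compactly supported data such that, for some $N\ge10$,
\begin{equation}\label{old}
\|(\rho_0-1,u_{0,cf})\|_{X^N}\le\delta\varepsilon^{1/2}(\ln\varepsilon^{-1})^{-1},\qquad \|u_{0,df}\|_{X^N}\le\delta\varepsilon .
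\end{equation}
They conjectured that the logarithm can be removed, and asked whether $\frac12$ is the optimal index. For the Navier--Stokes--Poisson system, whose dispersion is stronger, Rousset and Sun \cite{RS} had allowed a curl-free part that is small independently of the viscosity.

Two mechanisms limit what can be expected for \eqref{NS}. First, without viscosity, a localized sound wave of size $\eta$ forms a shock at a time of order $\exp(C/\eta)$; see \cite{John,Sid,KWYY}. Viscosity becomes effective at time $1/\nu$, which suggests the condition $\eta L\ll1$. Second, a damped sound wave drives a vortical flow of size $\nu\eta^2$, known as acoustic streaming \cite{Eck}. This flow has small Reynolds number when $\nu\eta^2\ll\mu$. Our main result is that these two conditions suffice.

\begin{thm}\label{main}
Let $\gamma>1$ and let $N\ge8$ be an integer. There are $\delta,C>0$, depending only on $\gamma$ and $N$, with the following property. Suppose that $0<\mu,\nu\le1$ and
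\begin{equation}\label{hyp}
\eta:=\|(\rho_0-1,u_0)\|_{X^N}\le\delta\min\Big\{\frac1L,\sqrt{\frac\mu\nu}\Big\},\qquad
\zeta:=\|u_{0,df}\|_{X^{N-1}}\le\delta\mu .
\end{equation}
Then \eqref{NS} has a unique global solution with $(\rho-1,u)\in C([0,\infty);H^N)$. With time norms taken over $(0,\infty)$, it satisfies
\begin{gather}
\begin{aligned}
&\|(\rho-1,u)\|_{L^\infty X^N}+\mu^{\frac12}\|\nabla u_{df}\|_{L^2X^N}\\
&\qquad+\nu^{\frac12}\|\nabla u_{cf}\|_{L^2X^N}+\nu^{\frac12}\|\nabla\rho\|_{L^2X^{N-1}}\le C\eta,
\end{aligned}\label{c1}\\
\sup_{R\ge1}R^{-\frac12}\|(\rho-1,u_{cf})\|_{L^2X^N(B_R)}\le C\eta,\label{c2}\\
\|u_{df}\|_{L^\infty X^{N-1}_3}+\mu^{\frac12}\|\nabla u_{df}\|_{L^2X^{N-1}_3}\le C(\zeta+\nu\eta^2).\label{c3}
\end{gather}
\end{thm}

Both mechanisms do occur.

\begin{thm}\label{sharp}
Let $\gamma>1$ and $N\ge8$.

\textup{(i)} There are $\nu_0,C_1>0$ such that, for $0<\nu\le\nu_0$ and every $\mu$, some radial datum $(\rho_0-1,u_0)\in C_c^\infty$ has $u_{0,df}=0$, $\|(\rho_0-1,u_0)\|_{X^N}\le C_1/L$, and the following property. Either the smooth solution does not extend to $[0,\nu^{-3/4}]$, or
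\[
\sup_{0\le t\le\nu^{-3/4}}\|(\rho-1,u)(t)\|_{H^4}>\nu^{-1/8}.
\]

\textup{(ii)} There are $g,\varphi\in C_c^\infty(\R^3)$ and $s_0,t_0,c_0>0$ such that, for all $0<\mu,\nu\le1$ and $0<s\le s_0$, the solution with $\rho_0=1+sg$, $u_0=s\nabla\varphi$ exists on $[0,t_0]$ and satisfies $\|\curl u(t_0)\|_{L^2}\ge c_0\nu s^2$.
\end{thm}

Call a datum \emph{stable} if its solution is global and satisfies, for all $t\ge0$,
\[
\|(\rho-1,u)(t)\|_{H^4}\le1,\qquad\|u_{df}(t)\|_{H^1}\le\mu .
\]
Let $\Theta(\mu,\nu)$ be the supremum of those $\eta$ for which every datum with $\inf\rho_0>0$, $u_{0,df}=0$ and $\|(\rho_0-1,u_0)\|_{X^N}\le\eta$ is stable.

\begin{cor}\label{cor}
Uniformly for $0<\mu,\nu\le1$, we have $\Theta(\mu,\nu)\sim\min\{L^{-1},\sqrt{\mu/\nu}\}$.
\end{cor}

\begin{rem}
The minimum in \eqref{hyp} is at least $\frac12\varepsilon^{1/2}$. Hence \eqref{old} may be used without the logarithm, as conjectured in \cite{CLZZ}, and without compact support. The space-time estimates of \cite{CLZZ} follow from \eqref{c1}, \eqref{c2} and \eqref{st2} below. The optimal index depends on the ratio of the viscosities. If $\mu=\varepsilon$ and $\nu\sim\varepsilon^s$ with $0\le s<1$, then $\Theta\sim\varepsilon^{(1-s)/2}$, so the index $\frac12$ corresponds to $\nu\sim1$. If $\mu\sim\nu$, then $\Theta\sim1/\ln(e/\varepsilon)$, and every positive index is admissible.
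\end{rem}

\begin{rem}
The optimality concerns uniform bounds. We do not claim that solutions above the threshold lose regularity. The condition on $\zeta$ is the usual small Reynolds number condition. As noted in \cite{CLZZ}, lowering its index would bear on the large data problem for incompressible flow. We do not treat the other systems in the general conjecture of \cite{CLZZ}.
\end{rem}

As in \cite{CLZZ}, we combine rotations, a Morawetz inequality and the hidden dissipation of the density. There, one factor of each quadratic term is estimated by the dissipation alone, which costs $\varepsilon^{-1/2}$. We avoid this loss in three steps.

First, we prove a local energy estimate at top order and apply it to both factors, as Keel, Smith and Sogge \cite{KSS} and Metcalfe and Sogge \cite{MS} do for wave equations. Dissipation is used only where $|x|>1/\nu$, so the loss is only $L$. Second, the vorticity does not disperse, and a direct estimate of its deformation by sound costs $\mu^{-1/2}$. However, $u_{cf}$ is nearly a time derivative, and we remove this interaction by correcting the energy. This is a normal form in the spirit of \cite{Sha,HITW}. Third, the source of vorticity is a null form in the sense of \cite{Kla}, which gives \eqref{c3} with no logarithm.

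The proof is a bootstrap argument. Introduce the enthalpy $h=(\rho^{\gamma-1}-1)/(\gamma-1)$, and write
\[
v=u_{cf},\qquad w=u_{df},\qquad U=(h,u),\qquad V=(h,v).
\]
For $0<\epsilon\le1$ let $J_\epsilon=(1-\epsilon\Delta)^{-1}$ and $\Lambda_\epsilon=(1-J_\epsilon)^{1/2}$. With time norms taken over $(0,T)$, and for $m=3,4$, set
\begin{align*}
\cA&=\|U\|_{L^\infty X^N}+\nu^{\frac12}\|\nabla v\|_{L^2X^N}+\mu^{\frac12}\|\nabla w\|_{L^2X^N}\\
&\qquad+\|\Lambda_\nu h\|_{L^2X^N}+\sup_{R\ge1}R^{-\frac12}\|V\|_{L^2X^N(B_R)},\\
\cD_m&=\|\nabla w\|_{L^2X^{N-1}_m},\qquad \cW_m=\|w\|_{L^\infty X^{N-1}_m}+\mu^{\frac12}\cD_m,\\
\cN&=L\cA^2+L^{\frac12}\cA\cD_4+\cD_3\cD_4 .
\end{align*}

\medskip\noindent\textbf{Bootstrap assumptions.} For a large constant $M$,
\begin{gather}
\cA\le M\eta,\tag{BA1}\\
\cW_m\le M^3(\zeta+\nu L^{m-3}\eta^2),\qquad m=3,4.\tag{BA2}
\end{gather}
Until Section \ref{close} we use only that $\cA$ is below a small constant. Implicit constants never depend on $\mu,\nu,T$ or $M$.

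\section{Preliminaries}

We use the standard local theory; see \cite{MN}. Data with $(\rho_0-1,u_0)\in H^N$ and $\inf\rho_0>0$ have a unique local solution in $C([0,T];H^N)$. It continues as long as $\|(\rho-1,u)\|_{H^N}$ and $\sup\rho^{-1}$ remain bounded. The usual energy estimates propagate higher derivatives and polynomial weights, so $C_c^\infty$ perturbations remain in the Schwartz class. All a priori estimates below concern such solutions.

\subsection{Rotational symmetry and the commuted system}

Each $\Gamma^k$ commutes with $\nabla$, $\dv$, $\curl$, $\Pc$, $\Pd$ and radial Fourier multipliers. It obeys the Leibniz rule on products such as $u\cdot\nabla f$. Moreover, $\tilde\Omega_i\Gamma^k$ is a linear combination of operators $\Gamma^{k'}$ with $|k'|\le|k|+1$ and $\rot k'\le\rot k+1$. Letting $\Omega$ act on components, in place of $\tilde\Omega$, gives equivalent norms. In estimates, a product of tensors stands for any product of their components.

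Put $n=\dv u$, $\omega=\curl u$, $a=\rho^{-1}-1$ and $c^2=1+(\gamma-1)h$. Then \eqref{NS} becomes
\begin{equation}\label{hu}
h_t+u\cdot\nabla h+c^2n=0,\qquad u_t+u\cdot\nabla u+\nabla h=\rho^{-1}(\nu\nabla n-\mu\curl\omega).
\end{equation}
Fix $k$ with $|k|\le N$ and $\rot k\le4$, and write $\tilde f=\Gamma^kf$. Then
\begin{equation}\label{com}
\left\{\begin{aligned}
&\tilde h_t+u\cdot\nabla\tilde h+c^2\tilde n=F,\\
&\tilde u_t+u\cdot\nabla\tilde u+\nabla\tilde h=\nu\nabla(\rho^{-1}\tilde n)-\mu\curl(\rho^{-1}\tilde\omega)+G,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
F&=-[\Gamma^k,u\cdot\nabla]h-(\gamma-1)[\Gamma^k,h]n,\\
G&=-[\Gamma^k,u\cdot\nabla]u+\nu\big([\Gamma^k,a]\nabla n-\tilde n\nabla a\big)-\mu\big([\Gamma^k,a]\curl\omega-\nabla a\times\tilde\omega\big).
\end{align*}
Expanding $\curl(f\times b)$ gives the identity
\begin{equation}\label{swap}
\Pc(b\cdot\nabla f)=\Pc(f\cdot\nabla b-f\dv b)\qquad\text{if }\dv f=0 .
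\end{equation}

\subsection{Product and commutator inequalities}

For $j=0,1,\dots$ let $S_j=\{j\le|x|<j+1\}$ and $\jj=1+j$. Put
\[
[f]_j^{K,m}=\|f\|_{X^K_m(S_j)},\qquad\|f\|_{Y^K_m}=\sup_j\,\jj^{-1}[f]_j^{K,m}.
\]
We omit $m$ when $m=4$. Sums over $R$ run over $R=1,2,4,\dots$.

For $s\in\{0,1,2\}$ we have $H^s(\mathbb S^2)\cdot H^{2-s}(\mathbb S^2)\subset L^2(\mathbb S^2)$. Together with the Sobolev inequality on $[j,j+1]$, this gives
\begin{equation}\label{shell}
\|PQ\|_{L^2(S_j)}\lesssim\jj^{-1}\|\partial^{\le1}\Omega^{\le s}P\|_{L^2(S_j)}\|\Omega^{\le2-s}Q\|_{L^2(S_j)},\qquad j\ge1 .
\end{equation}
For $j=0$ we use instead $\|PQ\|_{L^2(S_0)}\lesssim\|P\|_{H^2(S_0)}\|Q\|_{L^2(S_0)}$. The same embeddings give $\|f\|_{W^{1,\infty}}\lesssim\|f\|_{Y^N}$.

\begin{lem}\label{prod}
Let $K\ge6$ and $m\in\{3,4\}$.

\textup{(i)} If $|k_1|+|k_2|\le K$, $|k_2|\le K-1$ and $\rot k_1+\rot k_2\le m$, then
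\[
\|\Gamma^{k_1}f\,\Gamma^{k_2}g\|_{L^2(S_j)}\lesssim\jj^{-1}\big([f]_j^{K,m}[g]_j^{K-1,3}+[f]_j^{K,3}[g]_j^{K-1,m}\big).
\]

\textup{(ii)} If $|k_1|\ge1$, $|k_3|\le K$, $\sum|k_i|\le K+2$ and $\sum\rot k_i\le m$, then
\[
\|\Gamma^{k_1}b\,\Gamma^{k_2}g\,\Gamma^{k_3}f\|_{L^2}\lesssim\|b\|_{Y^{K+2}}\|g\|_{Y^{K+1}}\|f\|_{X^K_m}.
\]
\end{lem}

\begin{proof}
(i) Give the two factors the weights $|k_1|$ and $|k_2|+1$. These are at most $K$, and their sum is at most $K+1$. We may differentiate a factor as long as its weight stays at most $K$. Let $P$ be the factor of smaller weight and $Q$ the other. The weight of $P$ is at most $K-3$, which settles $j=0$. For $j\ge1$, let $i$ be the number of rotations in $P$, and apply \eqref{shell} as follows.
\begin{itemize}
\item If $i\le1$, take $s=2$.
\item If $i=2$, take $s=1$. Here $Q$ has weight at most $K-1$ and at most two rotations.
\item If $i\ge3$, take $s=0$. Here $Q$ has weight at most $K-2$ and at most one rotation.
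\end{itemize}
In each case at most one factor ends with four rotations, and this happens only if $m=4$.

(ii) Let $E=\Gamma^{k_1}b\,\Gamma^{k_2}g$, which has order $d=|k_1|+|k_2|$ and $i=\rot k_1+\rot k_2$ rotations. Suppose that further derivatives leave its order at most $K+2$ and its number of rotations at most $4$. Since $|k_1|\ge1$, at most $K+1$ derivatives then fall on $g$. By (i), the $L^2(S_j)$ norm of the result is $\lesssim\jj\|b\|_{Y^{K+2}}\|g\|_{Y^{K+1}}$.

If $d\le|k_3|$, use \eqref{shell} with $P=E$, noting that $d+3\le K+2$. Take $s=2$ if $i\le2$. Take $s=1$ if $i=3$, in which case $|k_3|\le K-1$. Take $s=0$ if $i=4$, in which case $|k_3|\le K-2$.

If $|k_3|<d$, use \eqref{shell} with $P=\Gamma^{k_3}f$, noting that $|k_3|+3\le K$. Take $s=2$ if $\rot k_3\le1$. Otherwise $d\le K$ and $i\le2$, and we take $s=0$.

In all cases $f$ ends with order at most $K$ and at most $m$ rotations. The case $j=0$ uses the same choice of $P$. Now square and sum over $j$.
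\end{proof}

Part (i) and the Leibniz rule give, for $K\ge6$,
\begin{equation}\label{alg}
\begin{gathered}
{}[fg]_j^{K,m}\lesssim\jj^{-1}\big([f]_j^{K,m}[g]_j^{K,3}+[f]_j^{K,3}[g]_j^{K,m}\big),\\
\|fg\|_{X^K_m}\lesssim\|f\|_{Y^K}\|g\|_{X^K_m}.
\end{gathered}
\end{equation}
If $\Phi$ is analytic near $0$ and $\|h\|_{X^N}$ is small, summing the power series gives $[\Phi(h)f]_j^{K,m}\lesssim[f]_j^{K,m}$ for $6\le K\le N$. Hence $a$ and $\rho-1$ obey the same bounds as $h$, and their gradients obey the same bounds as $\nabla h$. Likewise $\|U(0)\|_{X^N}\lesssim\eta$.

Next, recall the trace inequality $r^{1/2}\|f(r\,\cdot)\|_{L^2(\mathbb S^2)}\lesssim\|\nabla f\|_{L^2}$ for $f\in\dot H^1$. We apply it to the pure rotations $\tilde\Omega^\beta f$, and bound the remaining $\Gamma^kf$ directly. For $K\ge5$ this yields
\begin{equation}\label{trace}
[f]_j^{K,m}\lesssim\jj^{1/2}\|\nabla f\|_{X^{K-1}_m},\qquad\|f\|_{Y^K_m}\lesssim\|\nabla f\|_{X^{K-1}_m}.
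\end{equation}

Fix a smooth radial function $\chi_0$, supported in $B_1$ and equal to $1$ on $B_{1/2}$.

\begin{lem}\label{pot}
For $K\ge4$,
\[
\|\nabla\Delta^{-1}g\|_{Y^{K+1}}\lesssim\sum_RR^{-1/2}\|g\|_{X^K(B_R)}\lesssim\|g\|_{X^K}.
\]
\end{lem}

\begin{proof}
Write $g=\sum g_R$, where $g_1=\chi_0g$ and $g_R=(\chi_0(x/R)-\chi_0(2x/R))g$ for $R\ge2$. Let $f=\nabla\Delta^{-1}g_R$. If $\jj\ge R/8$, then \eqref{trace} gives $\jj^{-1}[f]_j^{K+1}\lesssim R^{-1/2}\|g_R\|_{X^K}$. If $\jj<R/8$, then $S_j$ is at distance at least $R/8$ from the support of $g_R$. The kernel of $\nabla\Delta^{-1}$ then gives, on $S_j$,
\[
|\partial^\alpha\tilde\Omega^\beta f|\lesssim R^{-2}\|\Omega^\beta g_R\|_{L^1}\lesssim R^{-1/2}\|g_R\|_{X^K}.
\]
Since $|S_j|^{1/2}\lesssim\jj$, the same bound follows. Sum over $R$.
\end{proof}

Finally, let $J=J_\epsilon$ and $\Lambda=\Lambda_\epsilon$. By Plancherel's theorem, in $L^2$ and in each $X^K_m$,
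\begin{equation}\label{J}
\|f-Jf\|+\epsilon^{\frac12}\|\nabla Jf\|+\epsilon\|\nabla^2Jf\|\lesssim\|\Lambda f\|\le\min\{\|f\|,\epsilon^{\frac12}\|\nabla f\|\}.
\end{equation}
Writing $f=(1-\epsilon\Delta)Jf$, one finds
\[
[J,b]\partial_if=\epsilon J\big(\dv(\nabla b\,\partial_iJf)+\nabla b\cdot\nabla\partial_iJf\big).
\]
Therefore, by \eqref{J} and \eqref{alg}, for $K\ge6$,
\begin{equation}\label{Jcom}
\|[J,b]\partial_if\|_{L^2}\lesssim\|\nabla b\|_{L^\infty}\|\Lambda f\|_{L^2},\qquad
\|[J,b]\partial_if\|_{X^K_m}\lesssim\|b\|_{Y^{K+1}}\|f\|_{X^K_m}.
\end{equation}

\section{Energy estimates}

In this section $J=J_\nu$ and $\Lambda=\Lambda_\nu$, and $\|\cdot\|$ is the norm of $L^2(\R^3)$. The aim is to prove
\begin{equation}\label{acoustic}
\cA\lesssim\eta+\cN .
\end{equation}

\subsection{Space-time bounds for the nonlinearity}

\begin{lem}\label{st}
We have
\begin{gather}
\int_0^T\sum_j\jj^{-\frac43}([V]_j^N)^2\,dt\lesssim\cA^2,\quad\|V\|_{L^2Y^N}\lesssim\cA,\quad\|U\|_{L^2Y^N}\lesssim\cA+\cD_4,\label{st1}\\
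\nu^{\frac12}\|\nabla V\|_{L^2X^{N-1}}\lesssim\cA,\qquad\int_0^T\sum_j\jj^{-1}([\nabla V]_j^{N-1})^2\,dt\lesssim L\cA^2.\label{st2}
\end{gather}
If $|k_1|+|k_2|\le N$, $|k_2|\le N-1$ and $\rot k_1+\rot k_2\le4$, then
\begin{equation}\label{st3}
\|\Gamma^{k_1}V\,\Gamma^{k_2}\nabla V\|_{L^1L^2}\lesssim L\cA^2,\qquad\|\Gamma^{k_1}U\,\Gamma^{k_2}\nabla U\|_{L^1L^2}\lesssim\cN .
\end{equation}
Moreover, $\|(F,G)\|_{L^1L^2}\lesssim\cN$.
\end{lem}

\begin{proof}
Group the shells dyadically. The first two bounds in \eqref{st1} follow from the last term of $\cA$, and the third then follows from \eqref{trace}. Since $\nu\le1$, we have $\nu^{1/2}\|\nabla f\|\le\|\Lambda f\|_{H^1}$, which gives the first bound in \eqref{st2}. Consequently
\[
\|\nabla V\|_{L^2X^{N-1}(B_R)}\lesssim\min\{R,\nu^{-1}\}^{1/2}\cA .
\]
The second bound in \eqref{st2} follows because $\sum_RR^{-1}\min\{R,\nu^{-1}\}\lesssim L$. By Lemma \ref{prod}(i),
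\begin{align*}
\|\Gamma^{k_1}V\,\Gamma^{k_2}\nabla V\|_{L^1L^2}
&\lesssim\sum_RR^{-1}\|V\|_{L^2X^N(B_R)}\|\nabla V\|_{L^2X^{N-1}(B_R)}\\
&\lesssim\cA^2\sum_R\min\{1,(\nu R)^{-1/2}\}\lesssim L\cA^2 .
\end{align*}
For the products involving $w$, Lemma \ref{prod}(i), \eqref{trace}, \eqref{st1} and \eqref{st2} give
\begin{gather*}
\|\Gamma^{k_1}V\,\Gamma^{k_2}\nabla w\|_{L^1L^2}\lesssim\cA\cD_4,\qquad
\|\Gamma^{k_1}w\,\Gamma^{k_2}\nabla V\|_{L^1L^2}\lesssim L^{\frac12}\cA\cD_4,\\
\|\Gamma^{k_1}w\,\Gamma^{k_2}\nabla w\|_{L^1L^2}\lesssim\cD_3\cD_4 .
\end{gather*}
This proves \eqref{st3}, which covers $F$ and the first term of $G$. By Lemma \ref{prod}(i), the other terms of $G$ are bounded in $L^2$ by
\begin{equation}\label{Gvisc}
C\|h\|_{Y^N}\big(\nu\|\nabla v\|_{X^N}+\mu\|\nabla w\|_{X^N}\big).
\end{equation}
The time integral of this quantity is $\lesssim\cA^2$.
\end{proof}

\subsection{Energy estimate for $(\tilde h,\tilde u)$}

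\begin{lem}\label{en}
We have
\[
\|\tilde U\|_{L^\infty L^2}^2+\nu\|\nabla\tilde v\|_{L^2L^2}^2+\mu\|\nabla\tilde w\|_{L^2L^2}^2\lesssim\cA(\eta+\cN).
\]
\end{lem}

\begin{proof}
Multiply the equations \eqref{com} by $c^{-2}\tilde h$ and $\tilde u$, respectively. The terms $\tilde h\tilde n$ and $\tilde u\cdot\nabla\tilde h$ cancel after integration. Since $(\partial_t+u\cdot\nabla)c^{-2}=(\gamma-1)c^{-2}n$, we obtain
\begin{equation}\label{endiff}
\frac12\frac d{dt}\int(c^{-2}\tilde h^2+|\tilde u|^2)+\int\rho^{-1}(\nu\tilde n^2+\mu|\tilde\omega|^2)\lesssim\|\tilde U\|\big(\|n\tilde U\|+\|(F,G)\|\big).
\end{equation}
Here $\|\tilde n\|=\|\nabla\tilde v\|$ and $\|\tilde\omega\|=\|\nabla\tilde w\|$. Integrate in time and apply Lemma \ref{st}.
\end{proof}

\subsection{Parabolic estimate for $\tilde h$}

We use the cross term of \cite{MN,SK}, smoothed by $J$ so that it can be used at top order.

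\begin{lem}\label{kaw}
We have $\|\Lambda\tilde h\|_{L^2L^2}^2\lesssim\cA(\eta+\cN)$.
\end{lem}

\begin{proof}
Let $\vartheta=J\tilde h$, so that $\nu\int\nabla\tilde h\cdot\nabla\vartheta=\|\Lambda\tilde h\|^2$. By \eqref{com} and integration by parts,
\begin{align*}
\frac d{dt}\,\nu\!\int\tilde u\cdot\nabla\vartheta+\|\Lambda\tilde h\|^2
={}&\nu\int\big(c^2\tilde nJ\tilde n-\nu\rho^{-1}\tilde n\Delta\vartheta\big)+\nu\int\big(G\cdot\nabla\vartheta-FJ\tilde n\big)\\
&+\nu\int\big(\tilde u\cdot(u\cdot\nabla+n)\nabla\vartheta-\tilde h\,(u\cdot\nabla+n)J\tilde n\big).
\end{align*}
By \eqref{J}, the right side is at most $\frac12\|\Lambda\tilde h\|^2$ plus a constant times
\[
\nu\|\tilde n\|^2+\|\tilde U\|\|(F,G)\|+\|\tilde U\|\|u\|_{W^{1,\infty}}\big(\|\Lambda\tilde h\|+\nu^{\frac12}\|\tilde n\|\big).
\]
Also $|\nu\int\tilde u\cdot\nabla\vartheta|\lesssim\|\tilde U\|^2$. Integrate in time, using Lemmas \ref{st} and \ref{en} and the inequality $(\cA+\cD_4)\cA\le\cN$.
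\end{proof}

\subsection{Morawetz estimate}

\begin{lem}\label{mor}
For $R\ge1$ we have $R^{-1}\|\tilde V\|_{L^2((0,T)\times B_R)}^2\lesssim\cA(\eta+\cN)$.
\end{lem}

\begin{proof}
Let $\vartheta=J\tilde h$ and $z=J\tilde v=\nabla\phi$, with $\phi\in\dot H^1$. By \eqref{J} and Lemmas \ref{en} and \ref{kaw},
\begin{equation}\label{high}
\|\tilde V-(\vartheta,z)\|_{L^2L^2}^2\lesssim\|\Lambda\tilde V\|_{L^2L^2}^2\lesssim\min\{\cA^2,\cA(\eta+\cN)\}.
\end{equation}
It therefore suffices to estimate $(\vartheta,z)$. Put
\[
\mathcal E=\big(|\nabla U|+(1+|x|)^{-1}|U|\big)\,|(\vartheta,z)| .
\]
By \eqref{st3}, \eqref{st1} and \eqref{high},
\begin{equation}\label{E}
\|\mathcal E\|_{L^1L^2}\lesssim\cN+\|U\|_{L^2W^{1,\infty}}\big(\|(1+|x|)^{-1}\tilde V\|_{L^2L^2}+\|\Lambda\tilde V\|_{L^2L^2}\big)\lesssim\cN .
\end{equation}

Apply $J$ and $J\Pc$ to the two equations \eqref{com}. Using \eqref{swap} and the identity $u\cdot\nabla z=\nabla(u\cdot z)-z_i\nabla u_i$, we obtain
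\begin{equation}\label{smooth}
\vartheta_t+u\cdot\nabla\vartheta+c^2\Delta\phi=F',\qquad\phi_t+u\cdot\nabla\phi+\vartheta=\nu q+\Delta^{-1}\dv G',
\end{equation}
where $q=J(\rho^{-1}\tilde n)$ and
\begin{align*}
F'&=JF-[J,u\cdot\nabla]\tilde h-(\gamma-1)[J,h]\dv\tilde v,\\
G'&=JG-J(\tilde w\cdot\nabla u-n\tilde w)+z_i\nabla u_i-[J,u\cdot\nabla]\tilde v .
\end{align*}
Lemma \ref{st}, \eqref{Jcom} and \eqref{E} give $\|(F',G')\|_{L^1L^2}\lesssim\cN$.

Let $\psi=(R^2+|x|^2)^{1/2}$ and $\cM f=\psi^{-1}(x\cdot\nabla f+f)$. Hardy's inequality gives $\|\cM f\|+\|f/\psi\|\lesssim\|\nabla f\|$, uniformly in $R$. We compute $\frac d{dt}\int\vartheta\,\cM\phi$ from \eqref{smooth}, term by term.

\medskip\noindent\textbf{Linear terms.} We have $\dv(x/\psi)=2\psi^{-1}+R^2\psi^{-3}$ and $\Delta\psi^{-1}=-3R^2\psi^{-5}$. Hence
\begin{align*}
-\int(\Delta\phi\,\cM\phi+\vartheta\,\cM\vartheta)
&=\int\Big(\frac{|z|^2}\psi-\frac{(x\cdot z)^2}{\psi^3}+\frac{R^2}{2\psi^3}(\vartheta^2-|z|^2)+\frac{3R^2}{2\psi^5}\phi^2\Big)\\
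&\ge\int\frac{R^2}{2\psi^3}(\vartheta^2+|z|^2).
\end{align*}

\noindent\textbf{Transport terms.} These contribute $\int\vartheta\,(n\cM\phi+[u\cdot\nabla,\cM]\phi)$. Since
\[
|[u\cdot\nabla,\cM]\phi|\lesssim(|\nabla u|+|u|/\psi)(|z|+|\phi|/\psi),
\]
the contribution is $O(\|\mathcal E\|\|z\|)$.

\medskip\noindent\textbf{Variation of the sound speed.} This contributes $(\gamma-1)\int z\cdot\nabla(h\cM\phi)$. We have
\[
z\cdot\nabla\cM\phi=\frac{x}{2\psi}\cdot\nabla|z|^2+O\big(\psi^{-1}|z|(|z|+|\phi|/\psi)\big).
\]
After one more integration by parts, the contribution is again $O(\|\mathcal E\|\|z\|)$.

\medskip\noindent\textbf{Viscous term and sources.} Integration by parts, Hardy's inequality and \eqref{J} give
\[
\Big|\nu\int\vartheta\,\cM q\Big|\lesssim\nu\|q\|\|\nabla\vartheta\|\lesssim\nu\|\tilde n\|^2+\|\Lambda\tilde h\|^2 .
\]
The sources contribute $O(\|\tilde V\|\|(F',G')\|)$.

\medskip
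Finally, $|\int\vartheta\,\cM\phi|\lesssim\|\tilde V\|^2$, and $R^2\psi^{-3}\gtrsim R^{-1}$ on $B_R$. Integrate in time, and use \eqref{E} and Lemmas \ref{en} and \ref{kaw}.
\end{proof}

Summing Lemmas \ref{en}--\ref{mor} over $k$ gives $\cA^2\lesssim\cA(\eta+\cN)$, which is \eqref{acoustic}.

\section{Proof of the main theorem}

Applying $\Pd$ to the second equation in \eqref{hu} gives
\begin{equation}\label{weq}
\begin{gathered}
w_t-\mu\Delta w+\Pd(v\cdot\nabla w+w\cdot\nabla v)=\mu\Pd(a\Delta w)+H,\\
H=\Pd(\nu a\nabla n-w\cdot\nabla w).
\end{gathered}
\end{equation}
We estimate $H$, then $w$, and then close the bootstrap.

\subsection{The vorticity generated by sound}

\begin{lem}\label{src}
For $m=3,4$,
\[
\|H\|_{L^1X^{N-1}_m}\lesssim\mathcal H_m:=\nu L^{m-3}\cA^2+\mu^{-1}\cW_3\cW_m .
\]
\end{lem}

\begin{proof}
By \eqref{alg} and \eqref{trace}, $\|w\cdot\nabla w\|_{L^1X^{N-1}_m}\lesssim\cD_3\cD_m\le\mu^{-1}\cW_3\cW_m$. It remains to treat $g=\Pd(a\nabla n)=-\Pd(n\nabla a)$. For $m=4$, the first bound in \eqref{st3} gives $\|g\|_{L^1X^{N-1}}\lesssim L\cA^2$.

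For $m=3$, let $Q=\curl g=\nabla a\times\nabla n$. Then
\[
|x|^2Q=(\Omega a\cdot\nabla n)\,x-(x\cdot\nabla n)\,\Omega a+(x\cdot\nabla a)\,\Omega n .
\]
We use this identity for $j\ge1$ and the definition of $Q$ for $j=0$. By \eqref{alg},
\[
[Q]_j^{N-2,3}\lesssim\jj^{-2}([V]_j^N)^2 .
\]
Now $\dv g=0$, $L^{6/5}\subset\dot H^{-1}$ and $|S_j|^{1/3}\lesssim\jj^{2/3}$. Hence
\[
\|g\|_{X^{N-1}_3}\lesssim\|Q\|_{X^{N-2}_3}+\sum_{|\beta|\le3}\|\tilde\Omega^\beta Q\|_{L^{6/5}}\lesssim\sum_j\jj^{-\frac43}([V]_j^N)^2 .
\]
By \eqref{st1}, the time integral is $\lesssim\cA^2$.
\end{proof}

\subsection{Parabolic estimate for $u_{df}$}

Let $L_*=\ln(e/(\mu\nu))$. We first write $v$ as the time derivative of a displacement, up to two errors.

\begin{lem}\label{disp}
There are gradient fields $\xi,v_1,v_2$ such that $v=\xi_t+v_1+v_2$ and
\begin{gather*}
\|\xi\|_{L^\infty Y^{N+1}}\lesssim\cA,\qquad\|\xi\|_{L^2Y^{N+1}}\lesssim L_*\cA,\\
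\|v_1\|_{L^2Y^N}\lesssim\mu^{\frac12}\cA,\qquad\|v_2\|_{L^1Y^N}\lesssim\cN .
\end{gather*}
\end{lem}

\begin{proof}
Let $R_0=(\mu\nu)^{-1}$ and $\chi=\chi_0(x/R_0)$. Set
\begin{gather*}
\xi=\nabla\Delta^{-1}\big(\chi(1-\rho)\big),\qquad v_1=\nabla\Delta^{-1}\big((1-\chi)n\big),\\
v_2=-\nabla\Delta^{-1}\big(\chi\dv((\rho-1)u)\big).
\end{gather*}
The decomposition follows from the continuity equation. Lemma \ref{pot} gives the first bound at once. It also gives
\begin{align*}
\|\xi\|_{L^2Y^{N+1}}&\lesssim\sum_RR^{-\frac12}\min\{R,R_0\}^{\frac12}\cA\lesssim L_*\cA,\\
\|v_1\|_{L^2Y^N}&\lesssim\sum_{R\ge R_0/2}R^{-\frac12}\|n\|_{L^2X^{N-1}}\lesssim(R_0\nu)^{-\frac12}\cA=\mu^{\frac12}\cA .
\end{align*}
Finally, $\|v_2\|_{L^1Y^N}\lesssim\|(\rho-1)n+u\cdot\nabla\rho\|_{L^1X^{N-1}}\lesssim\cN$ by \eqref{st3}.
\end{proof}

\begin{lem}\label{vort}
For $m=3,4$,
\begin{equation}\label{vortical}
\cW_m\lesssim\zeta+\nu L^{m-3}\cA^2+\big(L_*\cA+\cN+\mu^{-1}\cW_3\big)\cW_m .
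\end{equation}
\end{lem}

\begin{proof}
Let $K=N-1$. In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $X=X^K_m$. We also write $\cW=\cW_m$ and $J=J_\mu$.

\medskip\noindent\textbf{Step 1: a trilinear form.} For vector fields $b,f,g$ define
\begin{gather*}
\mathcal C_k(b,f)=\Gamma^k(b\cdot\nabla f+f\cdot\nabla b)-b\cdot\nabla\Gamma^kf-\tfrac12(\dv b)\Gamma^kf,\\
\cT(b;f,g)=\sum_{|k|\le K,\ \rot k\le m}\int\mathcal C_k(b,f)\cdot\Gamma^kg\,dx .
\end{gather*}
Each $\mathcal C_k(b,f)$ is a linear combination of products $\Gamma^{k_1}b\,\Gamma^{k_2}f$ with
\[
|k_1|\ge1,\qquad|k_2|\le K,\qquad|k_1|+|k_2|\le K+1,\qquad\rot k_1+\rot k_2\le m .
\]
By Lemma \ref{prod}(i), with $K+1$ in place of $K$,
\begin{equation}\label{T1}
\|\mathcal C_k(b,f)\|_{L^2}\lesssim\|b\|_{Y^N}\|f\|,\qquad|\cT(b;f,g)|\lesssim\|b\|_{Y^N}\|f\|\|g\| .
\end{equation}
Integration by parts gives $\cT(b;f,f)=\langle b\cdot\nabla f+f\cdot\nabla b,f\rangle$. If $\curl b=0$, then $b\cdot\nabla f+f\cdot\nabla b=\nabla(b\cdot f)+\curl f\times b$. Hence
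\begin{equation}\label{T2}
|\cT(b;f,f)|\lesssim\|b\|_{Y^N}\|\nabla f\|\|f\|\qquad\text{if }\curl b=0,\ \dv f=0 .
\end{equation}
We claim also that
\begin{equation}\label{T3}
|\cT(b;v\cdot\nabla f,f)+\cT(b;f,v\cdot\nabla f)|\lesssim\|b\|_{Y^{N+1}}\|v\|_{Y^N}\|f\|^2 .
\end{equation}
Indeed, the difference $\mathcal C_k(b,v\cdot\nabla f)-v\cdot\nabla\mathcal C_k(b,f)$ is a combination of terms
\[
\Gamma^{k_1}b\,[\Gamma^{k_2},v\cdot\nabla]f\qquad\text{and}\qquad(v\cdot\nabla\Gamma^{k_1}b)\,\Gamma^{k_2}f .
\]
Lemma \ref{prod}(ii) bounds these in $L^2$ by $\|b\|_{Y^{N+1}}\|v\|_{Y^N}\|f\|$. Lemma \ref{prod}(i) bounds $[\Gamma^k,v\cdot\nabla]f$ in $L^2$ by $\|v\|_{Y^N}\|f\|$. What remains on the left of \eqref{T3} is
\[
\sum_k\int v\cdot\nabla\big(\mathcal C_k(b,f)\cdot\Gamma^kf\big)=-\sum_k\int n\,\mathcal C_k(b,f)\cdot\Gamma^kf,
\]
which is controlled by \eqref{T1}. This proves \eqref{T3}.

\medskip\noindent\textbf{Step 2: the energy identity.} From \eqref{weq},
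\[
\frac12\frac d{dt}\|w\|^2+\mu\|\nabla w\|^2+\cT(v;w,w)=\mu\langle a\Delta w,w\rangle+\langle H,w\rangle .
\]
By \eqref{alg},
\begin{equation}\label{aw}
\|a\Delta w\|_{X^{K-1}_m}\lesssim\|h\|_{Y^N}\|\nabla w\| .
\end{equation}
Every $\Gamma^k$ with $|k|=K$ contains a translation, which we may move onto $w$. Thus
\[
|\langle a\Delta w,w\rangle|\lesssim\|h\|_{Y^N}\|\nabla w\|(\|w\|+\|\nabla w\|).
\]
Since $h$ is $O(\cA)$ in both $L^2Y^N$ and $L^\infty Y^N$, Lemma \ref{src} gives
\begin{equation}\label{wen}
\cW^2\lesssim(\zeta+\mathcal H_m)\cW+\cA\cW^2+\sup_{t\le T}\Big|\int_0^t\cT(v;w,w)\,dt'\Big| .
\end{equation}

\medskip\noindent\textbf{Step 3: smoothing.} Let $f=Jw$. By \eqref{J}, $\|w-f\|_{L^2X}\lesssim\cW$. By \eqref{T1} and \eqref{st1}, replacing $\cT(v;w,w)$ by $\cT(v;f,f)$ in \eqref{wen} costs $O(\cA\cW^2)$. Next, \eqref{swap} gives
\begin{gather*}
\Pd(v\cdot\nabla w+w\cdot\nabla v)=v\cdot\nabla w+\mathcal B,\\
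\mathcal B=\Pd(w\cdot\nabla v)-\Pc(w\cdot\nabla v-nw),
\end{gather*}
and $\|\mathcal B\|\lesssim\|v\|_{Y^N}\|w\|$. Hence
\begin{equation}\label{feq}
\begin{gathered}
f_t=-v\cdot\nabla f+JH+\mathcal R,\\
\mathcal R=\mu\Delta f+\mu J\Pd(a\Delta w)-J\mathcal B-[J,v\cdot\nabla]w .
\end{gathered}
\end{equation}
The operator $\mu^{1/2}J$ is uniformly bounded from $X^{K-1}_m$ to $X$. So \eqref{J}, \eqref{aw} and \eqref{Jcom} give
\[
\|\mathcal R\|\lesssim\mu^{\frac12}\|\nabla w\|+\|v\|_{Y^N}\|w\|,\qquad\|\mathcal R\|_{L^2X}\lesssim\cW .
\]

\medskip\noindent\textbf{Step 4: the normal form.} Insert $v=\xi_t+v_1+v_2$ from Lemma \ref{disp} into the first argument of $\cT$. By \eqref{T2} and \eqref{T1},
\[
\int_0^T|\cT(v_1;f,f)|\,dt\lesssim\mu^{\frac12}\cA\cD_m\cW\le\cA\cW^2,\qquad\int_0^T|\cT(v_2;f,f)|\,dt\lesssim\cN\cW^2 .
\]
For the main term we write
\[
\cT(\xi_t;f,f)=\frac d{dt}\cT(\xi;f,f)-\cT(\xi;f_t,f)-\cT(\xi;f,f_t)
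\]
and substitute \eqref{feq}. By \eqref{T1}, the endpoint values are $O(\cA\cW^2)$. By \eqref{T3}, the transport terms contribute
\[
O\big(\|\xi\|_{L^2Y^{N+1}}\|v\|_{L^2Y^N}\cW^2\big)=O(L_*\cA^2\cW^2).
\]
By \eqref{T1}, the term $JH$ contributes $O(\cA\mathcal H_m\cW)$, and $\mathcal R$ contributes $O(L_*\cA\cW^2)$. Returning to \eqref{wen}, we find
\[
\cW^2\lesssim(\zeta+\mathcal H_m)\cW+(L_*\cA+\cN)\cW^2,
\]
which is \eqref{vortical}.
\end{proof}

\subsection{Closing the bootstrap}\label{close}

Suppose first that $(\rho_0-1,u_0)\in C_c^\infty$ and $\eta>0$. Let $C_0\ge1$ dominate the constants in \eqref{acoustic} and \eqref{vortical}, and take $M=4C_0$. Assume (BA1) and (BA2). For small $\delta$, the quantity $\cA\le M\delta$ is then small, as required.

By \eqref{hyp}, we have $\zeta\le\min\{\delta\mu,\delta/L\}\le\delta(\mu/L)^{1/2}$ and $\nu\eta^2\le\delta^2\mu$. Since $\nu L\le1$,
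\[
L^{\frac12}\mu^{-\frac12}\,\nu L\eta^2=(\nu L)^{\frac12}\,(L\eta)\,\big(\eta\sqrt{\nu/\mu}\big)\le\delta^2 .
\]
Therefore (BA2) implies
\[
L^{\frac12}\cD_4\le2M^3\delta,\qquad\mu^{-1}\cW_3\le2M^3\delta,\qquad\cW_4\le2M^3\eta .
\]
Using $\cD_3\cD_4\le\mu^{-1}\cW_3\cW_4$, we get $\cN\le7M^6\delta\eta$. Also
\[
L_*\le2L+\ln_+(\nu/\mu)\le2L+\sqrt{\nu/\mu},
\]
so $L_*\cA\le3M\delta$. If $\delta$ is small in terms of $M$, then \eqref{acoustic} and \eqref{vortical} yield
\[
\cA\le2C_0\eta=\tfrac12M\eta,\qquad\cW_m\le2C_0(\zeta+\nu L^{m-3}M^2\eta^2)\le\tfrac12M^3(\zeta+\nu L^{m-3}\eta^2).
\]
The quantities $\cA$ and $\cW_m$ are continuous in $T$, and the assumptions hold strictly at $T=0$. They therefore hold throughout the lifespan, and the solution is global. The bounds \eqref{c1}--\eqref{c3} follow from (BA1), (BA2) and \eqref{st2}.

General data are approximated in $X^N$ by $C_c^\infty$ data, using radial cutoffs and radial mollifiers. Since $\Pd$ is bounded on $X^{N-1}$, the approximations satisfy \eqref{hyp} after $\delta$ is halved. Their solutions obey the bounds above. By the $L^2$ estimate for differences, they converge in $C([0,T];L^2)$ for every $T$. The limit solves \eqref{NS} and agrees with the local solution, and it satisfies \eqref{c1}--\eqref{c3} by weak lower semicontinuity. This proves Theorem \ref{main}.\qed

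\section{Optimality of the threshold}

\subsection{Steepening of sound waves}

We prove Theorem \ref{sharp}(i) by the Riccati argument of Lax \cite{Lax} and John \cite{John}, treating the viscosity as a force. Set
\[
R=\nu^{-1/2},\qquad T=\nu^{-3/4},\qquad B=\nu^{-1/8},\qquad s=160/L .
\]
Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi'(\frac12)=-1$. With $r=|x|$, take
\[
\rho_0=1,\qquad u_0=s\,\varphi(r-R)\,x/r^2 .
\]
Then $u_0$ is a gradient, $\tilde\Omega u_0=0$ and $\|u_0\|_{X^N}\lesssim s$. Suppose that the solution exists on $[0,T]$ and that $\|(\rho-1,u)\|_{H^4}\le B$ there. By uniqueness it is radial, so $u=\mathsf u(t,r)x/r$.

We work in the region $r\ge R$. There the radial Sobolev inequality gives $|\partial_r^i(\rho-1,\mathsf u)|\lesssim B/r\ll1$ for $i\le3$. Let
\begin{gather*}
P=r\Big(\mathsf u+\frac{2(c-1)}{\gamma-1}\Big),\qquad Q=r\Big(\mathsf u-\frac{2(c-1)}{\gamma-1}\Big),\\
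\mathsf f=\nu r\rho^{-1}\partial_r\Big(\mathsf u_r+\frac{2\mathsf u}r\Big).
\end{gather*}
Then $P,Q,P_r,Q_r=O(B)$ and $\mathsf f,\mathsf f_r=O(\nu B)$. With $D=\partial_t+(\mathsf u+c)\partial_r$, the system \eqref{NS} reads
\[
DP=\frac{\mathsf uP-cQ}r+\mathsf f,\qquad DQ=2cQ_r+\frac{\mathsf uQ+cP}r+\mathsf f .
\]
Here $\mathsf u+c=1+(\kappa P+\kappa'Q)/r$, where $\kappa=\frac{\gamma+1}4>\frac12$ and $\kappa'=\frac{3-\gamma}4$. For $y=P_r$ it follows that
\begin{align*}
Dy&=-\frac\kappa ry^2-\frac{(1+\kappa'y)Q_r}r+O\Big(\frac{B^2}{r^2}+\nu B\Big),\\
DQ&=2Q_r+O\Big(\frac{B^2}r+\nu B\Big).
\end{align*}
The term containing $Q_r$ is removed by setting $Z=y+(1+\kappa'y)Q/(2r)$. Indeed, $Z=y+O(B^2/r)$, and
\[
DZ=-\frac\kappa rZ^2+E,\qquad|E|\lesssim\frac{B^3}{r^2}+\nu B .
\]

Follow the integral curve $r(t)$ of $D$ with $r(0)=R+\frac12$. It satisfies $\frac12\le r'\le2$. Along it,
\[
Z(0)=-s+O(\nu^{1/4}),\qquad\int_0^T|E|\,dt\lesssim\frac{B^3}R+\nu BT=2\nu^{1/8}.
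\]
The function $\bar Z=Z-\int_0^tE$ is nonincreasing. For small $\nu$ we therefore have $\bar Z\le-s/2$ and $|Z|\ge|\bar Z|/2$ on $[0,T]$. Hence $(1/\bar Z)'\ge\kappa/(4r)$. Also $\ln(r(T)/r(0))\ge\ln(T/(4R))\ge L/5$ for small $\nu$. Thus
\[
0>\frac1{\bar Z(T)}\ge-\frac2s+\frac\kappa8\ln\frac{r(T)}{r(0)}\ge-\frac2s+\frac L{80}=0,
\]
a contradiction.\qed

\subsection{Acoustic streaming}

We prove Theorem \ref{sharp}(ii). Choose $g,\varphi\in C_c^\infty$ with $\nabla g\times\nabla\Delta\varphi\not\equiv0$. Let
\[
E=\sum_k\int(c^{-2}\tilde h^2+|\tilde u|^2)\sim\|U\|_{X^N}^2 .
\]
By \eqref{endiff}, Lemma \ref{prod}(i), \eqref{Gvisc} and Young's inequality, $E'\lesssim E^{3/2}+E^2$ as long as $E$ is small, uniformly in $\mu$ and $\nu$. So for small $s$ the solution exists on $[0,1]$, and there $\|U\|_{H^8}+\|U_t\|_{H^6}\lesssim s$.

The vorticity vanishes initially and solves
\[
\omega_t+\curl(\omega\times u)+\mu\curl(\rho^{-1}\curl\omega)=\nu Q,\qquad Q=\nabla a\times\nabla n .
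\]
We have $\|Q\|_{H^2}+\|Q_t\|_{L^2}\lesssim s^2$. In the $H^2$ energy estimate for $\omega$, the viscous term has a favorable sign, because $\rho-1$ is small in $W^{2,\infty}$. Hence $\|\omega(t)\|_{H^2}\lesssim\nu s^2t$. The equation then gives $\|\omega_t-\nu Q(0)\|_{L^2}\lesssim\nu s^2t$. Since $Q(0)=-s^2\rho_0^{-2}\nabla g\times\nabla\Delta\varphi$, there is a constant $c_1>0$ such that
\[
\|\omega(t)\|_{L^2}\ge\nu s^2(c_1t-Ct^2),\qquad0\le t\le1 .
\]
It remains to fix a small $t_0$.\qed

\subsection{Proof of Corollary \ref{cor}}

The lower bound follows from \eqref{c1} and \eqref{c3}, with $\zeta=0$ and a smaller $\delta$.

For the upper bound, first note that $\Theta\lesssim1$, since a fixed irrotational datum of $H^4$ norm $2$ is not stable. Theorem \ref{sharp}(i) gives $\Theta\le C_1/L$ for $\nu\le\nu_0$, while $L\lesssim1$ for $\nu>\nu_0$. Hence $\Theta\lesssim1/L$ in all cases.

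Now let $s=(2\mu/(c_0\nu))^{1/2}$. If $s\le s_0$, the datum in Theorem \ref{sharp}(ii) has $\|u_{df}(t_0)\|_{H^1}\ge2\mu$, so $\Theta\lesssim s$. If $s>s_0$, then $\Theta\lesssim1\lesssim s$. In both cases $\Theta\lesssim\sqrt{\mu/\nu}$.\qed

\end{document}
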